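\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hs}{\mathbb{R}^{n+1}_+}
\newcommand{\cHs}{\overline{\mathbb{R}^{n+1}_+}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[A short proof of Alexandrov's theorem]{A short proof of Alexandrov's
theorem for anisotropic capillary hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short, self-contained proof of a theorem of
Jia-Wang-Xia-Zhang: truncated Wulff shapes are the only compact embedded
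anisotropic capillary hypersurfaces in the half-space whose anisotropic mean
curvature is constant. The angle comparison principle, on which the earlier
proofs depend, is not used. The contact with the wall is handled by computing
the height of one point of a convex body.
\end{abstract}

\maketitle

\section{Introduction}

A drop or a small crystal on a flat wall is in equilibrium when its free energy
is stationary among shapes of the same volume; see \cite{Finn,DM} for the
background. We take the wall to be the boundary of
$\Hs=\{x\in\R^{n+1}:x_{n+1}>0\}$, where $n\ge1$ and
$x_{n+1}=\ip{x}{E_{n+1}}$ is the height of $x$. Throughout,
$\Sigma\subset\cHs$ is a compact embedded $C^2$ hypersurface with
$\partial\Sigma\subset\partial\Hs$, the bounded domain between $\Sigma$ and the
wall is $\Omega$, and $\nu$ is the outer unit normal along $\Sigma$. The free
energy is
\[
\int_\Sigma F(\nu)\,dA+\omega_0\,|\partial\Omega\cap\partial\Hs|.
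\]
Here $\omega_0$ is a constant and $F$ is a positive $C^2$ function on $\Sph^n$,
not necessarily even, for which $A_F=\nabla^2F+F\,\mathrm{Id}$ is positive
definite. The Cahn-Hoffman map $\Phi(\xi)=\nabla F(\xi)+F(\xi)\xi$ parametrizes
the boundary of a convex body $W$, and the hypersurfaces $x_0+r\,\partial W$,
$r>0$, are the \emph{Wulff shapes}. Stationarity means that the
\emph{anisotropic mean curvature} $H^F=\dv_\Sigma\Phi(\nu)$ is constant and that
$\Sigma$ is \emph{anisotropic $\omega_0$-capillary}, that is,
\begin{equation}\label{young}
\ip{\Phi(\nu)}{-E_{n+1}}=\omega_0\quad\text{on }\partial\Sigma .
\end{equation}
The portion of a Wulff shape in $\cHs$ is called an
\emph{$\omega_0$-Wulff shape} when it satisfies \eqref{young}. These are the
energy minimizers found by Winterbottom \cite{Win}.

For $F\equiv1$, the embedded stationary hypersurfaces were classified by
Alexandrov \cite{Alex} in the closed case and by Wente \cite{Wente} in the
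half-space. Both proofs use reflections, which a general $F$ does not admit.
Ros \cite{Ros} and Montiel-Ros \cite{MR} derived Alexandrov's theorem from the
Minkowski formula and the Heintze-Karcher inequality \cite{HK}, and
He-Li-Ma-Ge \cite{HLMG} adapted this method to closed hypersurfaces and general
$F$. The anisotropic capillary problem was settled by Jia-Wang-Xia-Zhang.

\begin{theorem}[{\cite[Theorem 1.1]{JWXZ23}}]\label{thm-main}
Suppose that $-F(E_{n+1})<\omega_0<F(-E_{n+1})$. If a compact embedded $C^2$
hypersurface $\Sigma\subset\cHs$ is anisotropic $\omega_0$-capillary and $H^F$
is constant, then $\Sigma$ is an $\omega_0$-Wulff shape.
\end{theorem}

Our purpose is to simplify the proof of this theorem. The simplest earlier
route that we know of is to translate $W$ so that \eqref{young} becomes a free
boundary condition, as Ma-Ma-Yang \cite{MMY} do, and then to follow the free
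boundary argument of \cite{JWXZ24}. Related changes of the integrand appear in
\cite{DM,LXZ,WX}. We keep this translation, and we keep the scheme of
Montiel-Ros.

The heights of the interior points of $W$ fill the interval
$(-F(-E_{n+1}),F(E_{n+1}))$. The assumption on $\omega_0$ therefore says
exactly that there is a point
\[
p\in\inte W\quad\text{with}\quad p_{n+1}=-\omega_0 .
\]
We fix any such $p$ and define on $\Sigma$
\[
N=\Phi(\nu)-p,\qquad f=\ip{N}{\nu}=F(\nu)-\ip{p}{\nu}.
\]
Theorem \ref{thm-main} follows from a Heintze-Karcher type inequality and a
Minkowski type formula, both of which are proved below.

\begin{theorem}\label{thm-HK}
Let $\Sigma$ be anisotropic $\omega_0$-capillary with $H^F>0$, and let $\kappa$
be the largest eigenvalue of $dN$. Then
\begin{equation}\label{HK}
\int_\Sigma\frac{f}{H^F}\,dA-\frac{n+1}{n}|\Omega|\ \ge\
\int_\Sigma\frac{f}{H^F}\Big(1-\frac{H^F}{n\kappa}\Big)^{n+1}dA .
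\end{equation}
\end{theorem}

\begin{theorem}\label{thm-Mink}
Let $\Sigma$ be anisotropic $\omega_0$-capillary. Then
\begin{equation}\label{Mink}
n\int_\Sigma f\,dA=\int_\Sigma H^F\ip{x}{\nu}\,dA .
\end{equation}
\end{theorem}

With $0$ on the right of \eqref{HK}, these statements are due to \cite{JWXZ23}
for a particular $p$ and to \cite{MMY} for general $p$. The nonnegative
remainder in \eqref{HK} is the term usually discarded in the computation of
Montiel-Ros.

The difficulty caused by the wall is to show that a Wulff shape growing from a
point of $\Omega$ does not first meet $\Sigma$ on $\partial\Sigma$. The
argument of \cite{JWXZ23} compares the Euclidean contact angles of the two
hypersurfaces, places their normals and the normal of the wall on one great
circle, and passes to the anisotropic normals by an \emph{angle comparison
principle}, which is proved by integrating $A_F$ along that circle. The same
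principle is used in \cite{JWXZ24,MMY,WX,DNR}. The new point of this paper,
contained in the proof of Proposition \ref{prop-cover}, is that all of these
steps can be omitted. At a first contact point $x\in\partial\Sigma$, the point
of the Wulff shape farthest in the direction $\nu(x)$ would be as high as the
starting point. It would thus lie above the wall and beyond the tangent plane
of $\Sigma$ at $x$, which convexity forbids.

\begin{remark}
The proofs in \cite{JWXZ23,JWXZ24} also use the existence of an elliptic point
and the classification of anisotropically umbilical hypersurfaces. By two
standard observations, we need neither: the sign of the constant $H^F$ is read
off from \eqref{Mink}, and \eqref{HK} shows directly that $x-(n/H^F)N$ has zero
differential. The dual norm of $F$ and the integral identity
\cite[Lemma 3.1]{JWXZ23} do not appear either. We rely only on the divergence
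theorem, the area formula and the textbook facts in Proposition \ref{prop-W}.
Higher order mean curvatures, the subject of a companion theorem in
\cite{JWXZ23}, are not considered here.
\end{remark}

Section \ref{sec-2} records the basic properties of $W$ and $N$. Theorems
\ref{thm-Mink} and \ref{thm-HK} are proved in Section \ref{sec-3}, and Theorem
\ref{thm-main} is deduced in Section \ref{sec-4}.

\section{Preliminaries}\label{sec-2}

The one-homogeneous extension of $F$ is the support function of $W$. We use the
following classical facts; see \cite[Corollary 1.7.3 and Section 2.5]{Sch}.

\begin{proposition}\label{prop-W}
For every $\xi\in\Sph^n$ the following hold.
\begin{itemize}
\item[(i)] The maximum of $\ip{\cdot}{\xi}$ on $W$ is $F(\xi)$, and it is
attained only at $\Phi(\xi)$.
\item[(ii)] $d\Phi_\xi=A_F(\xi)$ on $\xi^\perp$. The hypersurface $\partial W$
is $C^2$ with Gauss map $\Phi^{-1}$, so its Weingarten map at $\Phi(\xi)$ is
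$A_F(\xi)^{-1}$.
\end{itemize}
\end{proposition}

Put $K=W-p$, a convex body with the origin in its interior. By (i) and
\eqref{young},
\begin{equation}\label{basic}
f>0\quad\text{on }\Sigma,\qquad\qquad N_{n+1}=0\quad\text{on }\partial\Sigma .
\end{equation}
In particular $\nu\ne\pm E_{n+1}$ on $\partial\Sigma$, so $\Sigma$ is
transversal to the wall there. Near any $x\in\Sigma$, including boundary
points, we can therefore write $\Omega=\{\phi<0\}\cap\Hs$ for a $C^2$ function
$\phi$ with $\phi(x)=0$ and $D\phi(x)=\nu(x)$. Differentiating $\phi$ along a
segment $[x,w]$ gives
\begin{equation}\label{outward}
x\in\Sigma,\quad[x,w]\subset\overline\Omega
\qquad\Longrightarrow\qquad\ip{w-x}{\nu(x)}\le0 .
\end{equation}

Write $A=A_F(\nu)$. The map $dN=A\circ d\nu$ sends $T_x\Sigma$ to itself and is
conjugate to the symmetric operator $A^{1/2}\circ d\nu\circ A^{1/2}$. Hence it
is diagonalizable over $\R$. Its eigenvalues $\kappa_1,\dots,\kappa_n$ are the
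\emph{anisotropic principal curvatures}. Their sum is $H^F$, and
$\kappa=\max_i\kappa_i$ is a continuous function with $\kappa\ge H^F/n$.

\section{The Minkowski formula and the Heintze-Karcher inequality}\label{sec-3}

\subsection{The Minkowski formula}
We use the vector field of \cite{JWXZ23}, in the translated form given in
\cite{MMY}.

\begin{proof}[Proof of Theorem \ref{thm-Mink}]
The $C^1$ vector field
\[
X=\ip{N}{\nu}\,x-\ip{x}{\nu}\,N
\]
is tangent to $\Sigma$. On $\partial\Sigma$ both $x$ and $N$ are horizontal, so
$X$ is also tangent to the wall, and by transversality it is tangent to
$\partial\Sigma$. Thus $\int_\Sigma\dv_\Sigma X\,dA=0$.

Since $dN$ and $dx$ take values in $T\Sigma$, the gradients of $\ip{N}{\nu}$
and $\ip{x}{\nu}$ are $d\nu(N^T)$ and $d\nu(x^T)$, where ${}^T$ denotes the
tangential part. By the symmetry of $d\nu$,
\[
\dv_\Sigma X=nf+\ip{d\nu(N^T)}{x^T}-\ip{d\nu(x^T)}{N^T}-H^F\ip{x}{\nu}
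=nf-H^F\ip{x}{\nu}.\qedhere
\]
\end{proof}

\subsection{The Heintze-Karcher inequality}
The key step is the following covering property.

\begin{proposition}\label{prop-cover}
Let $\Sigma$ be anisotropic $\omega_0$-capillary. For every $y\in\Omega$ there
are $x\in\Sigma$ and $r>0$ such that $y=x-rN(x)$ and $r\kappa(x)\le1$.
\end{proposition}

\begin{proof}
Let $r>0$ be the least number for which $B=y+rK$ meets $\Sigma$, and choose
$x\in B\cap\Sigma$. The convex set $\inte B\cap\Hs$ contains $y$ and misses
$\partial\Omega$, so it lies in $\Omega$. Its closure $B\cap\cHs$ is then a
convex subset of $\overline\Omega$ containing $x$, and \eqref{outward} gives
\begin{equation}\label{support}
\ip{w-x}{\nu(x)}\le0\qquad\text{for all }w\in B\cap\cHs .
\end{equation}
By Proposition \ref{prop-W}(i), the only maximum point of $\ip{\cdot}{\nu(x)}$
on $B$ is
\[
z=y+rN(x).
\]
If $x\in\partial\Sigma$, then $z_{n+1}=y_{n+1}>0=x_{n+1}$ by \eqref{basic}.
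Thus $z\in B\cap\cHs$ and $z\neq x$, so $w=z$ violates \eqref{support}. Hence
$x\notin\partial\Sigma$.

Since $\Sigma$ misses $\inte B$, it is tangent to $\partial B$ at $x$, and
\eqref{support} with $w=y$ shows that the two outer normals agree. Therefore
$x$ maximizes $\ip{\cdot}{\nu(x)}$ on $B$, that is, $x=z$. Comparing the second
fundamental forms at $x$ gives $d\nu\le(rA)^{-1}$, by Proposition
\ref{prop-W}(ii). Equivalently,
$A^{1/2}\circ d\nu\circ A^{1/2}\le r^{-1}\mathrm{Id}$, which is
$r\kappa(x)\le1$.
\end{proof}

The volume of $\Omega$ can now be estimated as in \cite{MR,HLMG}.

\begin{proof}[Proof of Theorem \ref{thm-HK}]
By Proposition \ref{prop-cover}, $\Omega$ is covered by the image of
\[
Z=\{(x,t)\in\Sigma\times\R:0\le t\le1/\kappa(x)\}
\]
under the $C^1$ map $\zeta(x,t)=x-tN(x)$. The differential of $\zeta$ acts on
$T_x\Sigma$ as $\mathrm{Id}-t\,dN$, and it sends $\partial_t$ to $-N$, whose
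normal component is $-f$. On $Z$ each $1-t\kappa_i$ is nonnegative, so the
Jacobian there is $f\prod_i(1-t\kappa_i)$. The area formula and the AM-GM
inequality give
\begin{align*}
|\Omega|&\le\int_\Sigma f\int_0^{1/\kappa}\prod_{i=1}^n(1-t\kappa_i)\,dt\,dA
\le\int_\Sigma f\int_0^{1/\kappa}\Big(1-\frac{tH^F}{n}\Big)^ndt\,dA\\
&=\frac{n}{n+1}\int_\Sigma\frac{f}{H^F}
\Big[1-\Big(1-\frac{H^F}{n\kappa}\Big)^{n+1}\Big]dA.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The exclusion of $x\in\partial\Sigma$ needs neither a flat nor a smooth wall.
Replace $\Hs$ by an open convex set $C$, with $\Omega=\{\phi<0\}\cap C$ locally
as in Section \ref{sec-2}. Assume that $\ip{N(x)}{\eta}\le0$ whenever
$x\in\partial\Sigma\subset\partial C$ and $\eta$ is the outer unit normal of a
hyperplane supporting $C$ at $x$. At a first contact point
$x\in\partial\Sigma$ we would have
\[
\ip{z-x}{\eta}=\ip{y-x}{\eta}+r\ip{N(x)}{\eta}<0
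\]
for all such $\eta$. Then $z\ne x$ and, by the separation theorem, the segment
$[x,z]$ contains a point $w\in C$. This $w$ violates the analogue of
\eqref{support}. So \eqref{HK} holds in $C$ as well, without the separate
analysis along edges carried out in \cite{JWXZ24,MMY}. This remark is not used
below.
\end{remark}

\section{The Alexandrov type theorem}\label{sec-4}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The position vector is tangent to the wall, so the divergence theorem gives
$\int_\Sigma\ip{x}{\nu}\,dA=(n+1)|\Omega|$. As $H^F$ is constant, \eqref{Mink}
becomes
\[
n\int_\Sigma f\,dA=(n+1)H^F|\Omega| .
\]
Since $f>0$, it follows that $H^F>0$ and that the left side of \eqref{HK} is
zero. The integrand on the right of \eqref{HK} is continuous and nonnegative,
so $\kappa\equiv H^F/n$. Put $R=n/H^F$. The largest of the $\kappa_i$ equals
their mean, so all of them equal $1/R$. As $dN$ is diagonalizable,
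\[
d(x-RN)=0\quad\text{on }\Sigma .
\]

On a component $\Sigma'$ of $\Sigma$, the map $x-RN$ is thus a constant $c$.
Hence $\Sigma'$ lies on the Wulff shape $\partial D$, where $D=c+RK$, and $\nu$
is the outer normal of $D$. The set $\Sigma'\cap\Hs$ is dense in $\Sigma'$,
and it is open and closed in the connected set $\partial D\cap\Hs$. Therefore
$\Sigma'=\partial D\cap\cHs$.

Finally, $\Omega$ is connected, meets $\inte D$ and misses $\partial D$, so
$\Sigma'\subset\overline\Omega\subset D\cap\cHs$. The convex hull of $\Sigma'$
is $D\cap\cHs$, so this set is also the convex hull of $\overline\Omega$ and
does not depend on the component. Thus $\Sigma=\Sigma'$, which is an
$\omega_0$-Wulff shape by \eqref{young}.
\end{proof}

\end{document}
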